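\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathbf p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cub}[2]{\left(\frac{#1}{#2}\right)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\medskip\noindent\underline{\bf STEP #1}{\bf: #2}\par\nopagebreak\smallskip}

\begin{document}

\title{Poles and growth of the cubic Pell equation $L$-function}
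\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d>1$ be cubefree, and let $L_d(s)$ be the cubic Pell equation $L$-function of Goldfeld and Hinkle. We continue $L_d(s)$ meromorphically to the whole complex plane. In the half-plane $\Re(s)>\frac12$ the zeros of their Appell hypergeometric function never produce poles, and a pole other than $s=\frac23$ can only come from an exceptional Laplace eigenvalue. This proves their conjecture for $\Re(s)>\frac{39}{64}$, and proves all of it under Selberg's eigenvalue conjecture. We evaluate the residue at $s=\frac23$ and show that it is positive when no prime factor of $d$ is $1$ modulo $3$. We also replace their bound $|s|^{7/2}$ by $|s|^{\frac83(1-\Re(s))+\eps}$, and prove the Lindel\"of bound in mean square for $\Re(s)\ge\frac56$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K=\mathbb Q(\sqrt{-3})$, let $\OO$ be its ring of integers, and put $\lambda=\sqrt{-3}$. For a cubefree rational integer $d>1$, Goldfeld and Hinkle \cite{GH} attached to the cubic Pell equations $mx^3-dny^3=1$ the Dirichlet series
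\[
L_d(s)=\sum_{\nu\in\lambda^{-3}\OO}\tau(\nu)\overline{\tau(1+d\nu)}\,|\nu(1+d\nu)|^{-s}\qquad(\Re(s)>1).
\]
Here $\tau$ denotes the Fourier coefficients of the cubic theta function $\theta$, and terms with $\nu(1+d\nu)=0$ are omitted. Their main theorem involves a special case of Appell's hypergeometric function,
\[
\mathcal F_d(s)=\int_0^1\big(u^{s-\frac43}+u^{s-\frac23}\big)\Big(\tfrac{(d+1)^2}{2d}u+\tfrac{(u-1)^2}2\Big)^{-s}du .
\]
It states that $\mathcal F_d(s)L_d(s)$ continues to $\Re(s)>\frac12$, has at most a simple pole at $s=\frac23$ there, and is $O(|s|^3)$. (All growth estimates refer to vertical strips.) For $L_d(s)$ itself this gives the bound $|s|^{7/2}$, and leaves possible poles at the zeros of $\mathcal F_d$. They conjectured that $s=\frac23$ is the only possible pole of $L_d(s)$ in this half-plane, with the same bound \cite[Conjecture 1.4]{GH}.

Let $\mathcal P_d$ be the finite set of real $s>\frac12$ for which $4s(1-s)$ is the Laplace eigenvalue of a Maass cusp form for the principal congruence subgroup $\Gamma(9d)$ of $\mathrm{SL}(2,\OO)$. Selberg's eigenvalue conjecture asserts that $\mathcal P_d$ is empty. By Blomer and Brumley \cite{BB}, $\mathcal P_d\subset(\frac12,\frac{39}{64}]$. Our main result is the following.

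\begin{theorem}\label{main}
Let $d>1$ be a cubefree rational integer, and fix $\eps>0$.
\begin{enumerate}
\item[(a)] The function $L_d(s)$ has a meromorphic continuation to $\CC$.
\item[(b)] Its poles in $\Re(s)>\frac12$ are simple and belong to $\{\frac23\}\cup\mathcal P_d$.
\item[(c)] For $\frac12+\eps\le\sigma\le1$ and $|t|\ge1$,
\[
L_d(\sigma+it)\ll_{d,\eps}|t|^{\frac83(1-\sigma)+\eps}.
\]
\item[(d)] For $\frac12<\sigma\le1$ and $T\ge1$,
\[
\int_T^{2T}|L_d(\sigma+it)|^2\,dt\ll_{d,\sigma,\eps}T^{1+\eps}+T^{6(1-\sigma)+\eps}.
\]
\end{enumerate}
\end{theorem}

Since $\mathcal F_d$ is positive on the real axis, none of its zeros in $\Re(s)>\frac12$ is a pole of $L_d$. Part (c) lowers the exponent $\frac72$ to $\frac43$. As $\mathcal F_d(s)\ll|s|^{-1/2}$ by \cite[Lemma 11.2]{GH}, it also lowers the exponent $3$ in the main theorem of \cite{GH} to $\frac56$.

We next determine the residue at $s=\frac23$. Let $\cub{\cdot}{\cdot}$ be the cubic residue symbol, let $g(\delta)$ be the cubic Gauss sum (see \S\ref{gauss}), and for $0\ne n\in\OO$ put
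\[
\mathcal L(n)=\sum_{c\equiv1\ (3)}\cub nc|c|^{-\frac83}.
\]
This is the value at $\frac43$ of a Hecke $L$-function. It is nonzero by its Euler product.

\begin{theorem}\label{residue}
The residue of $L_d(s)$ at $s=\frac23$ is
\[
\mathcal R_d=\frac{9\sqrt3\,(2\pi)^{\frac73}}{d\,\Gamma(\frac23)^2}\sum_{\substack{\delta\in\OO,\ \delta\mid d\\ \delta\equiv1\ (3)}}\frac{\overline{g(\delta)}}{|\delta|^{\frac43}}\,\Omega_d(\delta),
\]
where
\[
\Omega_d(\delta)=\begin{cases}
\big(3-3^{\frac13}\cub3\delta\big)\mathcal L(d\delta)^{-1}&\text{if }3\nmid d,\ |d\delta|^2\equiv1\pmod9,\\[2pt]
4\,\mathcal L(d\delta)^{-1}&\text{if }3\nmid d,\ |d\delta|^2\not\equiv1\pmod9,\\[2pt]
3\,\mathcal L(d\delta)^{-1}+3^{-\frac13}\cub3\delta\mathcal L(3d\delta)^{-1}&\text{if }3\mid d,\ 9\nmid d,\\[2pt]
3\,\mathcal L(d\delta)^{-1}&\text{if }9\mid d.
\end{cases}
\]
If $d$ has no prime factor $p\equiv1\pmod 3$, then $\mathcal R_d>0$. Also $\mathcal R_d\ne0$ for all sufficiently large primes $d$.
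\end{theorem}

\begin{corollary}\label{riesz}
As $X\to\infty$,
\[
\sum_{|\nu(1+d\nu)|\le X}\tau(\nu)\overline{\tau(1+d\nu)}\Big(1-\frac{|\nu(1+d\nu)|}X\Big)=\frac9{10}\,\mathcal R_dX^{\frac23}+O_d\big(X^{\frac{39}{64}}\big).
\]
\end{corollary}

\begin{remark}
All three results are unconditional. They give the conjecture of Goldfeld and Hinkle for $\Re(s)>\frac{39}{64}$, and the whole conjecture when $\mathcal P_d$ is empty. We do not prove that $L_d$ is regular on $\mathcal P_d$; an exact criterion is given in Remark \ref{criterion}. Theorem 1.1 of \cite{GH}, as stated, would imply this regularity and so complete the proof of the conjecture. However, \cite[Theorem 8.1]{GH} allows a pole at every cuspidal eigenvalue, and we see no argument there that excludes exceptional ones. We therefore make no use of that statement. We also do not decide whether $\mathcal R_d\neq0$ for every $d$, and we do not expect the exponent in (c) to be optimal.
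\end{remark}

Following Selberg \cite{Se}, Goldfeld and Hinkle pair a Poincar\'e series with the product of $\theta(z)$ and $\overline{\theta(dz)}$. Hoffstein, Jung and Lee \cite{HJL} had done this for $|\theta|^2$. Goldfeld, Hinkle and Hoffstein \cite{GHH} later treated Maass cusp forms for $\mathrm{SL}(2,\ZZ)$, where the analogue of $\mathcal F_d$ is a quotient of gamma functions. We use instead non-spherical vectors in the representation generated by $\theta$, as Blomer and Harcos \cite{BH} did for cusp forms.

Specifically, we test the product of the boundary values of the two theta functions against a function supported away from the diagonal. The Patterson--Sullivan distributions of Anantharaman and Zelditch \cite{AZ} are built in the same way. The resulting automorphic function decays rapidly, although $\theta$ is not cuspidal. Computing one of its Fourier coefficients in two ways gives a trace formula that contains only gamma factors. Its spectral side is in \S\ref{spectralside} and its geometric side is in \S\ref{geometricside}.

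The growth estimates depend on bounds for triple products in short spectral windows, which are proved in \S\ref{bounding}. The idea of expanding an integral of four automorphic functions in two ways for this purpose is due to Bernstein and Reznikov \cite{BR1,BR2}. For $\mathrm{SL}(2,\RR)$, windows of length $T^{1/3}$ were reached by Blomer, Jana and Nelson \cite{BJN}, and, for holomorphic forms, through a crossing equation by Adve et al.\ \cite{ABK}. We prove the versions needed here directly. Theorem \ref{main} and Corollary \ref{riesz} are deduced in \S\ref{relating}, and Theorem \ref{residue} is proved in \S\ref{residuesection}.

\section{Basic notation}

We use the following conventions.
\begin{itemize}
\item $\omega=e^{2\pi i/3}$, and $e(x)=e^{4\pi i\Re(x)}$ for $x\in\CC$.
\item On $\CC$, $dx$ is Lebesgue measure, $d^\times x=|x|^{-2}dx$, and $\nabla^2$ is the Euclidean Laplacian.
\item $G=\mathrm{PSL}(2,\CC)$ acts on $\mathfrak h^3=\{x+jy: x\in\CC,\ y>0\}$, and $\Gamma=\Gamma(9d)$.
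\item $\mathbf n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, $\bar{\mathbf n}(x)=\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$, and $\mathbf a(y)=\operatorname{diag}(y^{1/2},y^{-1/2})$ for $y\in\CC^\times$.
\item $A$ is an arbitrarily large constant. Implied constants may depend on $d$, $\eps$ and $A$.
\end{itemize}

\begin{definition}{\bf(Characters and gamma factors)}
For $a\in\CC$ and $k\in\ZZ$ put $\chi_{a,k}(x)=|x|^a(x/|x|)^k$ and
\[
\gamma(\chi_{a,k})=\gamma(a,k)=\pi i^{|k|}(2\pi)^{-a}\,\frac{\Gamma\big(\frac{|k|+a}2\big)}{\Gamma\big(1+\frac{|k|-a}2\big)}.
\]
We identify the unitary character $\chi_{it,k}$ with the point $(t,k)\in\RR^2$, and write $|\chi|$ for its length. A function $H(w)$ is \emph{admissible} if it is the Mellin transform of a function in $C_c^\infty(0,\infty)$.
\end{definition}

The factor $\gamma(\alpha)$ is the regularized integral $\int\alpha(x)e(x)\,d^\times x$. We recall its standard properties; see \cite[Chapter 2]{GGP}. For admissible $H$, $x\ne0$ and $c>0$,
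\begin{equation}\label{tate}
\int_\CC\Big(\int_{(c)}H(w)\chi_{w,k}(h)\,dw\Big)e(xh)\,d^\times h=\int_{(c)}H(w)\gamma(w,k)\chi_{w,k}(x)^{-1}dw .
\end{equation}
Whenever the integral converges absolutely,
\begin{equation}\label{beta}
\int_\CC\alpha(x)\beta(1-x)\frac{dx}{|x(1-x)|^2}=\frac{\gamma(\alpha)\gamma(\beta)}{\gamma(\alpha\beta)}.
\end{equation}
The definition and the duplication formula give
\begin{equation}\label{dup}
\gamma(\alpha)\gamma(|\cdot|^2\alpha^{-1})=\tfrac14\alpha(-1),\qquad\gamma(\alpha^2)=\alpha(4)\gamma(\alpha)\gamma(|\cdot|\alpha).
\end{equation}
If $\Re(a)$ is bounded and $a$ stays away from the poles, Stirling's formula gives
\begin{equation}\label{stirling}
\gamma(a,k)\ll(1+|a|+|k|)^{\Re(a)-1}.
\end{equation}
This is the exact order of magnitude when $|\Im(a)|\ge1$.

\begin{definition}{\bf(Principal series)}
For a character $\eta$ of $\CC^\times$, let $V(\eta)$ be the space of smooth functions $v$ on $\CC^2\setminus\{0\}$ with $v(t\mathbf x)=\eta(t)^{-2}v(\mathbf x)$. The group $G$ acts by $(gv)(\mathbf x)=v(g^{-1}\mathbf x)$. We write $v(x)=v(x,1)$, and for $\mu\ne0$ we put
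\[
\widehat v(\mu)=\int_\CC v(x)e(\mu x)\,dx:=(-16\pi^2|\mu|^2)^{-n}\int_\CC\nabla^{2n}v(x)\,e(\mu x)\,dx\qquad(n\text{ large}).
\]
\end{definition}

The function $\widehat v$ decays rapidly at infinity, and $\widehat{\mathbf a(y)v}(\mu)=|y|^2\eta(y)^{-1}\widehat v(\mu y)$. We shall also need the classical integral
\begin{equation}\label{bessel}
\int_\CC\Big(\frac y{|x|^2+y^2}\Big)^ae(\mu x)\,dx=\frac{(2\pi)^a|\mu|^{a-1}}{\Gamma(a)}\,yK_{a-1}(4\pi|\mu|y).
\end{equation}

\section{Cubic Gauss sums}\label{gauss}

For $a,c\equiv1\pmod3$, cubic reciprocity states that $\cub ac=\cub ca$. The supplementary laws can be written as
\begin{equation}\label{supp}
\cub{\omega}{1+3x}=e\Big(\frac x3\Big),\qquad\cub3{1+3x}=e\Big(-\frac x{\lambda^3}\Big)\qquad(x\in\OO).
\end{equation}
We have $\overline{\cub ac}=\cub{\bar a}{\bar c}$, so the symbol of two coprime rational integers is $1$.

\begin{definition}{\bf(Cubic Gauss sum)}
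For $c\equiv1\pmod 3$ put
\[
g(c)=\sum_{a\ (\mathrm{mod}\ c)}\cub ac e\Big(\frac ac\Big).
\]
\end{definition}

It is classical that $g(c)^3=\mu_K(c)c^2\bar c$, where $\mu_K$ is the M\"obius function of $\OO$. For all of this see \cite[\S2]{DR} and the introduction to that paper.

\section{The cubic theta function and its boundary values}

\begin{proposition}[Patterson \cite{Pa}; see also {\cite[\S5]{DR}}]\label{patterson}
Kubota's character $\kappa\left(\begin{smallmatrix}a&*\\c&*\end{smallmatrix}\right)=\cub ca$ of $\Gamma(3)$ extends to a character of $\Gamma_2=\mathrm{SL}(2,\ZZ)\Gamma(3)$ that is trivial on $\mathrm{SL}(2,\ZZ)$. The cubic theta function
\[
\theta(x+jy)=\sigma_\theta\,y^{\frac23}+\sum_{0\ne\mu\in\lambda^{-3}\OO}\tau(\mu)\,yK_{\frac13}(4\pi|\mu|y)e(\mu x),\qquad\sigma_\theta=\tfrac{9\sqrt3}2,
\]
satisfies $\theta(gz)=\kappa(g)\theta(z)$ for $g\in\Gamma_2$, and is square integrable on $\Gamma_2\backslash\mathfrak h^3$. If $\lambda^3\mu=ab^3$ with $a$ cubefree, then $\tau(\mu)\ll|b|$.
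\end{proposition}

The explicit values of $\tau$ are listed in \cite[\S3]{GH}; we will not need them. Put $\theta_d(z)=\theta(dz)$. If $a\equiv1\pmod{9d}$, then $\cub da=1$. Hence $\theta_d$ transforms under $\Gamma$ by the same character $\kappa$ as $\theta$.

Let $f$ be $\theta$, $\theta_d$ or the complex conjugate of one of them. Since $f$ is square integrable, for each $\alpha\in\mathrm{SL}(2,\OO)$ there is an expansion
\[
f(\alpha z)=\sigma_\alpha y^{\frac23}+\sum_{\mu\neq0}\tau_\alpha(\mu)\,yK_{\frac13}(4\pi|\mu|y)e(\mu x),
\]
where $\mu$ runs over a lattice and $\tau_\alpha$ has polynomial growth. Let $V=V(|\cdot|^{2/3})$. This is an irreducible representation, with spherical vector $v_0(\mathbf x)=\|\mathbf x\|^{-4/3}$.

\begin{proposition}{\bf(Boundary values)}\label{boundary}
There is a unique continuous linear functional $\beta_f$ on $V$ such that $\beta_f(gv_0)=f(gj)$ for all $g\in G$. With $C_0=(2\pi)^{-2/3}\Gamma(\frac23)$, it satisfies
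\[
\beta_f(\alpha v)=\sigma_\alpha v(1,0)+C_0\sum_{\mu\ne0}\tau_\alpha(\mu)|\mu|^{\frac13}\widehat v(\mu)\qquad(\alpha\in \mathrm{SL}(2,\OO)).
\]
\end{proposition}

\begin{proof}
The right side is continuous in $v$, and by \eqref{bessel} it equals $f(\alpha gj)$ at $v=gv_0$. Taking $\alpha=1$ gives existence. The translates of $v_0$ span a dense subspace of $V$, which gives both uniqueness and the formula.
\end{proof}

We represent the cusps by primitive vectors $\pp\in\OO^2$, taken up to units. The height of $g$ at the cusp $\pp$ is $y_\pp(g)=\|g^{-1}\pp\|^{-2}$. Proposition \ref{boundary} with $\pp=\alpha(1,0)$ shows that
\begin{equation}\label{cusp}
\beta_f(gv)=\sigma_\alpha\,(gv)(\pp)+O\big(y_\pp(g)^{-A}\big),\qquad(gv)(\pp)\ll y_\pp(g)^{\frac23}
\end{equation}
for $y_\pp(g)\ge1$. The implied constants are continuous seminorms of $v$.

\begin{definition}{\bf(The functions $\Phi_\phi$)}
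Let $\mathcal X$ be the set of ordered pairs of distinct points of $\mathbb P^1(\CC)$. It carries the invariant measure $dm=|x_1-x_2|^{-4}dx_1dx_2$. For $\phi\in C_c^\infty(\mathcal X)$, the function
\[
u_\phi(\mathbf x_1,\mathbf x_2)=|\det(\mathbf x_1,\mathbf x_2)|^{-\frac43}\phi(\mathbf x_1,\mathbf x_2)
\]
lies in the completed tensor product of $V$ with itself. For $f,f'\in\{\theta,\theta_d\}$ we put
\[
\Phi_\phi(g)=\Phi^{f,f'}_\phi(g)=(\beta_f\otimes\beta_{\overline{f'}})(gu_\phi).
\]
\end{definition}

The map $\phi\mapsto\Phi_\phi$ is $G$-equivariant, with values in $C^\infty(\Gamma\backslash G)$. Since $(gu_\phi)(\pp,\pp)=0$, it follows from \eqref{cusp} that \emph{$\Phi_\phi$ and all its derivatives decay rapidly at every cusp}.

\section{The Dirichlet series $L_d(s)$ and $D_\ell(s)$}

Put $b(\nu)=\tau(\nu)\overline{\tau(1+d\nu)}$, $Q_\nu=|\nu(1+d\nu)|$ and $m_\nu=1+2d\nu$. Then $m_\nu\ne0$ and $4dQ_\nu=|m_\nu^2-1|$. Proposition \ref{patterson} gives
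\[
\sum_{|\mu|^2\le X}|\tau(\mu)|^4\ll\sum_{0<|b|^6\ll X}|b|^4\frac X{|b|^6}\ll X\log X\qquad(X\ge2).
\]
Hence, by Cauchy's inequality,
\begin{equation}\label{secondmoment}
\sum_{Q_\nu\le X}|b(\nu)|^2\ll X\log X .
\end{equation}

\begin{definition}{\bf(The series $D_\ell(s)$)}
For $\ell\in\ZZ$ put
\[
D_\ell(s)=\sum_\nu b(\nu)\,|1-m_\nu^{-2}|^{\frac13}\,\chi_{2s,\ell}(m_\nu)^{-1}.
\]
\end{definition}

By \eqref{secondmoment}, both $L_d(s)$ and $D_\ell(s)$ converge absolutely for $\Re(s)>1$.

\begin{proposition}{\bf(Relating $D_\ell(s)$ to $L_d(s)$)}\label{taylor}
For every $N\ge1$, the difference
\[
L_d(s)-(4d)^s\sum_{n+n'<N}(-1)^{n+n'}\binom{-\frac s2-\frac16}n\binom{-\frac s2-\frac16}{n'}D_{2n-2n'}(s+n+n')
\]
extends holomorphically to $\Re(s)>1-N$. For $N=1$ it is $O(|s|)$ in the strip $\frac12\le\Re(s)\le2$.
\end{proposition}

\begin{proof}
The $\nu$-th term of $L_d(s)$ is that of $(4d)^sD_0(s)$ multiplied by $|1-m_\nu^{-2}|^{-s-1/3}$. The finitely many terms with $|m_\nu|\le2$ are entire and bounded in vertical strips. In the other terms, expand this factor in powers of $m_\nu^{-2}$ and $\overline m_\nu^{\,-2}$. The remainder is $O(|m_\nu|^{-2N})$, locally uniformly in $s$. For $N=1$ it is $O(|s||m_\nu|^{-2})$ in the given strip.
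\end{proof}

\section{Spectral decomposition of $L^2(\Gamma(9d)\backslash G)$}

We use the spectral theorem in the following form; see for example \cite[\S2.2]{MV}. The orthogonal complement of the constants in $L^2(\Gamma\backslash G)$ is a direct integral of irreducible representations $\pi$. The space of smooth vectors of $\pi$ is $V_\pi=V(|\cdot|\chi_\pi)$, where $\chi_\pi=\chi_{r_\pi,k_\pi}$, and there is an equivariant map $\iota_\pi:V_\pi\to C^\infty(\Gamma\backslash G)$.

The spectral measure $d\pi$ is counting measure on the cuspidal representations. The other $\pi$ form families indexed by a cusp and an integer $k$. On each family $d\pi$ is a multiple of Lebesgue measure in $r\in i\RR$, and $\iota_\pi$ is an Eisenstein series. On $\mathrm{SU}(2)$-finite vectors this series is meromorphic in $r\in\CC$, and regular for $0\le\Re(r)<1$.

We call $\pi$ \emph{tempered} if $r_\pi=it_\pi$ is imaginary. Its inner product is then that of $L^2(\CC)$. The finitely many remaining $\pi$ are \emph{exceptional}. They are cuspidal with $k_\pi=0$, and $0<r_\pi\le\frac7{32}$ by \cite{BB}. The corresponding numbers $\frac12(1+r_\pi)$ make up $\mathcal P_d$.

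For a rapidly decreasing function $\Phi$, define its component $\Phi_\pi$ by $\langle\Phi_\pi,v\rangle=\langle\Phi,\iota_\pi v\rangle$. These components, together with the mean value of $\Phi$, satisfy Parseval's formula. If all derivatives of $\Phi$ also decrease rapidly, then $\Phi$ is the sum of its mean value and $\int\iota_\pi\Phi_\pi\,d\pi$, with locally uniform convergence.

\begin{definition}{\bf(The maps $\mathcal W$ and $T_\chi$)}
Let $\mathcal W(\Phi)$ be the mean value of $\Phi(\mathbf n(x))e(x)$ over $x\in\CC/9d\OO$. For $\chi=\chi_{r,k}$ with $\Re(r)<1$, put $\eta=|\cdot|\chi$ and
\[
T_\chi\phi(x)=\int_{\mathcal X}\phi(x_1,x_2)\,\eta\Big(\frac{x_1-x_2}{(x-x_1)(x-x_2)}\Big)\,dm .
\]
\end{definition}

The integral converges absolutely. On writing the differences as determinants, one sees that $T_\chi$ is a nonzero equivariant map from $C_c^\infty(\mathcal X)$ to $V(\eta)$. On the support of $\phi$ the singularities $x_1=x$ and $x_2=x$ do not meet. The continuation of the distribution $\eta^{-1}$ on $\CC$ therefore continues $T_\chi\phi$ meromorphically to all $r$.

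\begin{proposition}{\bf(The spectral coefficients)}\label{coefficients}
There are numbers $c_\pi=c_\pi(f,f')$ and $\rho_\pi$ such that
\[
(\Phi_\phi)_\pi=c_\pi\,T_{\chi_\pi}\phi,\qquad\mathcal W(\iota_\pi v)=\rho_\pi\,\widehat v(-1)
\]
for all $\phi\in C_c^\infty(\mathcal X)$ and $v\in V_\pi$. On each Eisenstein family, $c_\pi$ and $\rho_\pi$ extend to meromorphic functions of $r\in\CC$ that are regular on $i\RR$.
\end{proposition}

\begin{proof}
The space $\mathcal X$ is the quotient of $G$ by the diagonal torus. By Frobenius reciprocity, invariant pairings between $C_c^\infty(\mathcal X)$ and $V_\pi$ correspond to continuous functionals on $V_\pi$ that are invariant under this torus. For an irreducible representation of $G=\mathrm{PGL}(2,\CC)$, such functionals form a space of dimension at most one \cite{AGS}. This gives $c_\pi$. The uniqueness of Whittaker functionals gives $\rho_\pi$.

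On an Eisenstein family, let $v_r\in V(|\cdot|\chi_{r,k})$ have a fixed $\mathrm{SU}(2)$-finite restriction to the unit sphere. Then
\[
c_\pi=\frac{\langle\Phi_\phi,\iota_\pi v_r\rangle}{\langle T_{\chi_\pi}\phi,v_r\rangle},\qquad\rho_\pi=\frac{\mathcal W(\iota_\pi v_r)}{\widehat{v_r}(-1)}.
\]
Since $\bar r=-r$ on $i\RR$ and $\Phi_\phi$ decays rapidly, both numerators and both denominators extend meromorphically from $i\RR$ to $\CC$. At any given point of $i\RR$, the data can be chosen so that the denominators do not vanish.
\end{proof}

\section{Spectral side of the trace formula}\label{spectralside}

Fix $\ell\in\ZZ$, and fix $\psi\in C_c^\infty(\CC)$ with $\widehat\psi(-1)=1$. For admissible $H$, define $\phi_H\in C_c^\infty(\mathcal X)$ by
\[
\phi_H(x_0+h,x_0-h)=\psi(x_0)\,|h|\,F_H(h),\qquad F_H(h)=\frac1{2\pi i}\int_{(1)}H(w)\chi_{w,\ell}(h)\,dw .
\]
Put $\Phi_H=\Phi^{\theta_d,\theta}_{\phi_H}$. The trace formula compares two evaluations of $\mathcal W(\Phi_H)$.

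For $\chi=\chi_{r,k}$ with $k\equiv\ell\pmod2$, put
\[
M_\chi(w)=2^w\,\gamma\Big(\frac{w-r}2,\frac{\ell-k}2\Big)\,\gamma\Big(\frac{w+r}2,\frac{\ell+k}2\Big).
\]
If $k\not\equiv\ell\pmod 2$, put $M_\chi=0$.

\begin{theorem}{\bf(Spectral side)}\label{spectral}
Let $a_\pi=\frac14\gamma(1-r_\pi,k_\pi)\,c_\pi(\theta_d,\theta)\rho_\pi$. Then
\[
\mathcal W(\Phi_H)=\int a_\pi\Big(\frac1{2\pi i}\int_{(1)}H(w)M_{\chi_\pi}(w)\,dw\Big)d\pi .
\]
\end{theorem}

\begin{proof}
The spectral expansion and Proposition \ref{coefficients} give
\[
\mathcal W(\Phi_H)=\int c_\pi\rho_\pi\,\widehat{T_{\chi_\pi}\phi_H}(-1)\,d\pi .
\]
It is therefore enough to prove, for $|\Re(r)|<1$, that
\begin{equation}\label{local}
\widehat{T_\chi\phi_H}(-1)=\frac{\gamma(|\cdot|\chi^{-1})}4\cdot\frac1{2\pi i}\int_{(1)}H(w)M_\chi(w)\,dw .
\end{equation}
Both sides are holomorphic in $r$, so we may assume that $0<\Re(r)<1$. The integrals below then converge absolutely.

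We have $\phi_H\,dm=\frac14\psi(x_0)|h|^{-1}F_H(h)\,dx_0\,d^\times h$. Replacing $x$ by $x_0+hx$ in the Fourier integral gives
\[
\widehat{T_\chi\phi_H}(-1)=\frac{\eta(2)}4\int_\CC\eta(x^2-1)^{-1}\int_\CC F_H(h)\chi(h)^{-1}e(-hx)\,d^\times h\,dx .
\]
By \eqref{tate}, this equals $\frac14\cdot\frac1{2\pi i}\int_{(1)}H(w)J(w)\,dw$, where
\[
J(w)=\eta(2)\,\gamma(\chi_{w,\ell}\chi^{-1})\int_\CC(\chi\chi_{w,\ell}^{-1})(-x)\,\eta(x^2-1)^{-1}dx .
\]
If $k\not\equiv\ell\pmod2$, the integrand is odd and $J(w)=0$. Otherwise write $\chi_{w,\ell}\chi^{-1}=\alpha^2$ and take $x^2$ as the new variable. Then \eqref{beta} and \eqref{dup} give
\[
J(w)=\chi(-2)\,\gamma(\alpha^2)\,\frac{\gamma(|\cdot|\alpha^{-1})\gamma(|\cdot|\chi^{-1})}{\gamma(|\cdot|^2\alpha^{-1}\chi^{-1})}=2^w\gamma(|\cdot|\chi^{-1})\gamma(\alpha)\gamma(\alpha\chi).
\]
This proves \eqref{local}.
\end{proof}

For tempered $\pi$ we have $|a_\pi|=\frac18|c_\pi\rho_\pi|$.

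\section{Bounding the spectral side}\label{bounding}

In this section, integrals with respect to $d\pi$ extend over the tempered spectrum only. For $S\subset\RR^2$ put
\[
\fm(S)=\sum_{f,f'\in\{\theta,\theta_d\}}\int_{\chi_\pi\in S}|c_\pi(f,f')|^2\,d\pi .
\]
Let $B(T,W)$ be the $\fm$-measure of the set of $\chi=(t,k)$ with $|\chi|\le T$ and $\min(|t|,|k|)\le W$.

\begin{theorem}{\bf(Bounds for the spectral coefficients)}\label{bounds}
Let $T\ge1$, and fix $\eps,\vartheta>0$.
\begin{enumerate}
\item[(a)] If $\chi_0$ is a unitary character with $|\chi_0|\le T$, then $\int_{|\chi_\pi-\chi_0|\le1}|\rho_\pi|^2d\pi\ll T^2$.
\item[(b)] $\fm\{|\chi|\le T\}\ll T^{16/3}$.
\item[(c)] If $|\chi_0|\asymp T$, then $\fm\{|\chi-\chi_0|\le T^{1/3}\}\ll T^{4+\eps}$.
\item[(d)] If $W\ge T^\vartheta$, then $B(T,W)\ll_\vartheta T^{13/3+\eps}W$.
\end{enumerate}
\end{theorem}

\begin{proof}
We divide the proof into six steps.

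\step{1}{Proof of (a).}
Fix a nonzero Schwartz function $v$ on $\CC$ such that $\widehat v$ is supported in a small disc about $-1$. It belongs to every $V_\pi$. Let $c>0$ be small, and define a function $\Xi$ on $\Gamma\backslash G$ by
\[
\langle\Phi,\Xi\rangle=\int_{|h|\le c/T}\int_\CC\mathcal W\big(\mathbf a(y)\bar{\mathbf n}(h)\Phi\big)\,\chi_0(y)|y|^{-1}\,\overline{\widehat v(-y)}\,dy\,dh .
\]
The right side integrates $\Phi$ against a bounded function on a set of measure $O(T^{-2})$, and this set lies in a fixed compact subset of $G$. Thus $\Xi$ has compact support and $\|\Xi\|^2\ll T^{-2}$. On the other hand,
\[
\langle\iota_\pi v,\Xi\rangle=\rho_\pi\int_{|h|\le c/T}\int_\CC(\chi_0\chi_\pi^{-1})(y)\,\widehat{\bar{\mathbf n}(h)v}(-y)\,\overline{\widehat v(-y)}\,dy\,dh .
\]
Suppose that $|\chi_\pi-\chi_0|\le1$. Then $(\chi_0\chi_\pi^{-1})(y)$ is close to $1$ on the support of the integrand. The Lie algebra acts by first-order operators with polynomial coefficients of size $O(T)$, so $\|\bar{\mathbf n}(h)v-v\|\ll T|h|\le c$. Hence $|\langle\iota_\pi v,\Xi\rangle|\gg T^{-2}|\rho_\pi|$. Parseval's formula for $\Xi$ now gives (a).

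\step{2}{Proof of (b).}
We choose test vectors in the manner of \cite{BR1}. Fix a nonzero $v\ge0$ in $C_c^\infty(\CC)\subset V$, supported in a small disc about $0$. Let $v_1(x)=v(Tx)$ and $v_2(x)=v(T(x-1))$, and define $\phi$ by $u_\phi=v_1\otimes v_2$. For $|\chi|\le T$ and $|x-3|\le1$, the kernel of $T_\chi$ is nearly constant on the support of $\phi$. Therefore $\|T_\chi\phi\|\gg T^{-4}$.

We have $v_n=T^{-2/3}g_nv$, where $g_1=\mathbf a(1/T)$ and $g_2=\mathbf n(1)g_1$. By Parseval's formula, it suffices to show that
\begin{equation}\label{fourth}
T^{\frac83}\|\Phi_\phi\|^2=\int_{\Gamma\backslash G}|\beta_f(gg_1v)|^2\,|\beta_{\overline{f'}}(gg_2v)|^2\,dg\ll1 .
\end{equation}
Let $Y_\pp(g)=y_\pp(g)^{4/3}$ if $y_\pp(g)>1$, and let $Y_\pp(g)=0$ otherwise. By \eqref{cusp},
\[
|\beta_f(gv)|^2\ll1+\sum_{\pp:\ y_\pp(g)>1}|(gv)(\pp)|^2 ,
\]
and likewise for $\overline{f'}$. Since $v_1$ and $v_2$ have disjoint supports, $(gg_1v)(\pp)\,(gg_2v)(\pp)=0$ for every $\pp$. The integrand in \eqref{fourth} is therefore
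\[
\ll1+\sum_\pp Y_\pp(gg_1)+\sum_\pp Y_\pp(gg_2)+\sum_{\pp\ne\pp'}Y_\pp(gg_1)Y_{\pp'}(gg_2).
\]
The single sums have bounded integrals, because $\int_1^\infty y^{4/3-3}dy<\infty$.

In the double sum, unfold the sum over $\pp$ to the cusp $\infty$. The function $Y_\infty$ is left invariant under all $\mathbf n(x)$. It is thus enough to bound the mean value over $x\in\CC/\OO$ of $\sum_{\pp'\ne\infty}Y_{\pp'}(\mathbf n(x)g)$, uniformly in $g$. If $y=y_\infty(g)$, this mean value is
\[
\ll\sum_{0<|c|^2<1/y}|c|^2\int_\CC\Big(\frac y{|c|^2(|x|^2+y^2)}\Big)^{\frac43}dx\ll y^{\frac23}\sum_{0<|c|^2<1/y}|c|^{-\frac23}\ll1 .
\]
This proves \eqref{fourth}, and hence (b).

\step{3}{A crossing identity.}
For the rest of this section, $z$ denotes a complex variable. Put $q(\xi)=-\sinh^2(\xi/2)$. For a function $F$ on $\CC$ define
\begin{gather*}
RF(z)=\int_\CC\frac{F(z')}{|z-z'|}\,dz',\qquad F^\vee(z)=|z|^{-\frac43}F(1/z),\\
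\mathcal AF(\chi)=\int_{\CC/2\pi i\ZZ}F(q(\xi))\,\chi(e^\xi)\,d\xi .
\end{gather*}
We claim that for all $F\in C_c^\infty(\CC\setminus\{0,1\})$,
\begin{equation}\label{crossing}
\int|c_\pi(f,f')|^2\,\mathcal A(RF)(\chi_\pi)\,d\pi=\int c_\pi(f,f)\overline{c_\pi(f',f')}\,\mathcal A(RF^\vee)(\chi_\pi)\,d\pi+\mathcal N(F).
\end{equation}
Here $RF^\vee$ means $R(F^\vee)$. The term $\mathcal N(F)$ is a fixed linear combination of $\int F$, $\int F^\vee$, and the values of $\mathcal A(RF)$ and $\mathcal A(RF^\vee)$ at the exceptional $\chi_\pi$.

Write $x_{12}=x_1-x_2$, and so on. For unitary $\chi$, the form $\langle T_\chi\phi,T_\chi\phi'\rangle$ has the kernel
\[
\Psi_\chi=\int_\CC(|\cdot|\chi)\Big(\frac{x_{12}}{(x-x_1)(x-x_2)}\Big)\,(|\cdot|\chi^{-1})\Big(\frac{x_{34}}{(x-x_3)(x-x_4)}\Big)\,dx .
\]
For four distinct points this converges absolutely when $|\Re(r)|<1$. It is $G$-invariant, so it depends only on the cross-ratio $z=x_{13}x_{24}/(x_{12}x_{34})$. To compute it, take $x_3=0$ and $x_4=\infty$, so that $z=x_1/x_{12}$. The substitution
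\[
e^\xi=\frac{(x-x_1)(x-x_2)}{x_{12}\,x}
\]
is two-to-one, and satisfies $\big(x\frac{d}{dx}e^\xi\big)^2=4e^\xi(z-q(\xi))$. Since $q$ is even, we obtain
\[
\Psi_\chi(z)=\frac12\int_{\CC/2\pi i\ZZ}\frac{\chi(e^\xi)}{|z-q(\xi)|}\,d\xi,\qquad\int_\CC F\Psi_\chi\,dz=\frac12\mathcal A(RF)(\chi).
\]
For exceptional $\pi$, the inner product is given by an intertwining operator from $V(|\cdot|\chi)$ to $V(|\cdot|\chi^{-1})$. By the uniqueness used in Proposition \ref{coefficients}, this operator carries $T_\chi$ to a multiple of $T_{\chi^{-1}}$. The kernel is then a multiple of $\Psi_\chi$. Finally, the mean value of $\Phi_\phi$ is a multiple of $\int\phi\,dm$, so the constants contribute a constant kernel.

Now let $v_1,\dots,v_4\in C_c^\infty(\CC)$ have disjoint supports, put $u=v_1\otimes\dots\otimes v_4$, and consider
\[
\int_{\Gamma\backslash G}\beta_f(gv_1)\,\beta_{\overline{f'}}(gv_2)\,\beta_{\overline f}(gv_3)\,\beta_{f'}(gv_4)\,dg .
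\]
Apply Parseval's formula first with the factors grouped as $(12)(34)$, and then with the factors grouped as $(13)(24)$. The terms belonging to a tempered $\pi$ are, respectively,
\[
|c_\pi(f,f')|^2\int_{\CC^4}\frac{u\,\Psi_{\chi_\pi}(z)}{|x_{12}x_{34}|^{8/3}}\qquad\text{and}\qquad c_\pi(f,f)\overline{c_\pi(f',f')}\int_{\CC^4}\frac{u\,\Psi_{\chi_\pi}(1/z)}{|x_{13}x_{24}|^{8/3}} .
\]
By Cauchy's inequality, both expansions converge absolutely, and are bounded by products of seminorms of the $v_n$. A partition of unity and Fourier series therefore extend their equality to every smooth $u$ with compact support in the set of distinct quadruples.

The cross-ratio is a submersion from that set onto $\CC\setminus\{0,1\}$. We may thus choose $u$ so that the measure with density $u|x_{12}x_{34}|^{-8/3}$ has image $F(z)\,dz$ under $z$. The measure with density $u|x_{13}x_{24}|^{-8/3}$ then has image $F^\vee(z)\,dz$ under $1/z$. This proves \eqref{crossing}.

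\step{4}{The operator $R$ on oscillating functions.}
Let $T$ be large, let $E=T^\eps$, and suppose that $E^3\le L\ll T$ and $1\le Y\le L/E^2$. The letter $C$ denotes absolute constants.

A \emph{packet} is a function $P(\zeta)=a(\zeta)e^{iL\varphi(\zeta)}$ of $\zeta=\zeta_1+i\zeta_2$ with the following properties. The phase $\varphi$ is real and is defined on a small disc of radius $\asymp1$. On this disc its derivatives are bounded and $|\nabla\varphi|\gg1$. The amplitude $a$ is supported in the disc, at distance $\gg1$ from its boundary, and in the strip $|\zeta_2|\ll1/Y$. It satisfies
\[
\partial_1^{n}\partial_2^{n'}a\ll_{n,n'}E^{C+n+n'}Y^{n'} .
\]
These conditions are stable under multiplication by functions with bounded derivatives. They are also stable under a change of variable whose derivatives, and those of its inverse, are bounded, provided that it preserves the real axis when $Y>1$. Indeed, such a change turns $\partial_1$ into a combination of $\partial_1$ and $\zeta_2\partial_2$.

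A function $\mathfrak n$ on $\CC$ is \emph{negligible} if $\partial^\alpha\mathfrak n(\zeta)\ll T^{-A}(1+|\zeta|)^{-1-|\alpha|}$ for all $A$ and all multi-indices $\alpha$. This property is preserved by dilations by factors $T^{O(1)}$. It implies that every derivative of $\mathfrak n(q(\xi))$ is $O(T^{-A}e^{-|\Re(\xi)|})$. Hence $\mathcal A\mathfrak n(\chi)\ll T^{-A}(1+|\chi|)^{-A}$ for unitary $\chi$, and $\mathcal A\mathfrak n(\chi)\ll T^{-A}$ for exceptional $\chi$.

We claim that for each packet $P$ there are packets $P_1,P_2$, with the same phase as $P$, such that
\begin{equation}\label{packets}
RP-L^{-1}P_1\quad\text{and}\quad R(LP_2)-P\quad\text{are negligible.}
\end{equation}
Let $\varpi$ be a smooth function supported in the unit disc and equal to $1$ near $0$. Define
\[
P_1(\zeta)=Le^{iL\varphi(\zeta)}\int_\CC e^{iL(\varphi(\zeta+h)-\varphi(\zeta))}a(\zeta+h)\,\varpi\Big(\frac{Lh}E\Big)\frac{dh}{|h|}.
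\]
On the range of integration, all $\zeta$-derivatives of $L(\varphi(\zeta+h)-\varphi(\zeta))$ are $O(E)$. The support is enlarged by at most $E/L\le1/Y$. So $P_1$ is a packet.

The difference $\mathfrak n=RP-L^{-1}P_1$ is the convolution of $P$ with $(1-\varpi(Lh/E))/|h|$. Put any $\zeta$-derivatives on this kernel, and integrate by parts against $e^{iL\varphi}$. Each integration gains a factor $\max(EY,L/E)/L\le1/E$. So $\mathfrak n$ is negligible.

Next put $P_2=-(2\pi L)^{-2}\nabla^2P_1$, which is a packet. The Fourier transform shows that $R\nabla^2R=-4\pi^2$ on $C_c^\infty(\CC)$. Therefore
\[
R(LP_2)-P=(2\pi)^{-2}R\nabla^2\mathfrak n .
\]
Every derivative of the right side is $O(T^{-A})$. Outside the disc the left side equals $L\,RP_2$, and the first part of \eqref{packets}, applied to $P_2$, supplies the required decay there. This proves \eqref{packets}.

\step{5}{The mass of a rectangle.}
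Let $\chi_0\in\RR^2$ with $|\chi_0|\asymp T$, and let $\mathcal B=\chi_0+[-W_1,W_1]\times[-W_2,W_2]$. Let $W$ lie between a fixed positive power of $T$ and $T$. We consider two cases.

\smallskip
{\bf Case 1:} $W_1=W_2=W$. Put $S_L=\{|\chi|\le EL\}$.

\smallskip
{\bf Case 2:} $\chi_0$ lies on a coordinate axis, the half-side of $\mathcal B$ along that axis is $T/E^2$, and the other half-side is $W$. Put $S_L=\{|\chi|\le EL,\ |t|\le E^3\}$.

\smallskip
We shall prove that in both cases
\begin{equation}\label{box}
\fm(\mathcal B)\ll E^CW_1W_2\Big(T^{\frac{10}3}+\max_{E^3\le L\ll T/W}T^{\frac43}L^{-\frac73}\fm(S_L)\Big).
\end{equation}

Write $\xi=\xi_1+i\xi_2$, so that $\chi(e^\xi)=e^{i\chi\cdot\xi}$. Fix an even $U\in C_c^\infty(\RR^2)$ whose Fourier transform is nonnegative, and is at least $1$ on $[-1,1]^2$. The function
\[
2U(W_1\xi_1,W_2\xi_2)\cos(\chi_0\cdot\xi)
\]
has a nonnegative Fourier transform, which is at least $(W_1W_2)^{-1}$ on $\mathcal B$. It suffices to bound the integral of this transform against $\fm$.

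By a radial partition of unity, split the function into a central piece supported in $|\xi|\ll E^3/T$, and $O(\log T)$ pieces supported in $|\xi|\asymp\delta$ with $E^3/T\le\delta\ll1/W$. The transform of the central piece is $O(E^6T^{-2}(1+|\chi|/T)^{-A})$. By (b), its contribution is $O(E^6T^{10/3})$.

Now consider the piece with $|\xi|\asymp\delta$, and put $L=T\delta$. This piece is even, so it is a function of $z=q(\xi)$, supported in $|z|\asymp\delta^2$. After a further partition of unity, it is a sum of $O(1)$ functions $P(z/\delta^2)$, where $P$ is a packet with $L\varphi=\pm\chi_0\cdot\xi$. In Case 1 we have $Y=1$. In Case 2 we have $Y=L/E^2$. Here $q$ maps the line $\chi_0\cdot\xi=0$ into the real axis, so $\varphi$ vanishes on that axis.

Apply \eqref{crossing} to $F(z)=\delta^{-2}LP_2(z/\delta^2)$. Then $F^\vee(z)=\delta^{2/3}LP_3(\delta^2z)$, where $P_3(\zeta)=|\zeta|^{-4/3}P_2(1/\zeta)$ is again a packet. By \eqref{packets}, up to negligible functions,
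\[
RF(z)=P(z/\delta^2),\qquad RF^\vee(z)=\delta^{-\frac43}P_4(\delta^2z),
\]
where $P_4$ is a packet with phase $\varphi(1/\zeta)$. Integration by parts gives $\mathcal N(F)\ll T^{-A}$. The contribution of $P$ is therefore
\begin{equation}\label{dual}
\ll1+\delta^{-\frac43}\int|I(\chi)|\,d\fm(\chi),\qquad I(\chi)=\int_{\CC/2\pi i\ZZ}P_4\big(\delta^2q(\xi')\big)e^{i\chi\cdot\xi'}d\xi' .
\end{equation}

The last integrand is supported in two small regions, which are exchanged by $\xi'\mapsto-\xi'$. Consider the one where $|e^{\xi'}|\asymp\delta^{-2}$. There $\xi'\mapsto\delta^2q(\xi')$ is holomorphic with derivative $\asymp1$, and the real axis corresponds to a line $\xi_2'\in\pi\ZZ$. After a translation, $P_4(\delta^2q(\xi'))$ is thus a packet in $\xi'$. Its derivatives of order $n$ are $O(E^CL^n)$, so $I(\chi)\ll E^C(L/|\chi|)^A$. Its phase is $\pm\chi_0\cdot\xi$, where $q(\xi)q(\xi')=1$. This relation gives
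\[
\xi=\pm4e^{-\xi'/2}\big(1+O(\delta^2)\big),\qquad\Big|\frac{d^2\xi}{d\xi'^2}\Big|\asymp\delta .
\]

In Case 1, note that the phase is the real part of a holomorphic function whose second derivative has size $L$. Its Hessian determinant therefore has size $L^2$. The method of stationary phase \cite[\S7.7]{Ho} gives $I(\chi)\ll E^C/L$, uniformly in $\chi$.

In Case 2, the support has area $O(E^2/L)$, so $I(\chi)\ll E^C/L$ trivially. The phase vanishes on the line $\xi_2'\in\pi\ZZ$, so its $\xi_1'$-derivatives are $O(L/Y)=O(E^2)$ on the support. Integration by parts in $\xi_1'$ gives $I(\chi)\ll E^C(E^2/|t|)^A$.

In both cases, (b) shows that the $\chi$ outside $S_L$ contribute $O(1)$ to \eqref{dual}. Those in $S_L$ contribute $O(E^C\delta^{-4/3}L^{-1}\fm(S_L))$. Since $\delta=L/T$, this proves \eqref{box}.

\step{6}{Proof of (c) and (d).}
In Case 1 take $W=T^{1/3}$. By (b), the maximum in \eqref{box} is $\ll E^CT^{4/3}(T/W)^3=E^CT^{10/3}$. This gives (c).

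For $\vartheta=1$, part (d) follows from (b). Suppose that (d) holds for some $\vartheta$, and put $\vartheta'=\vartheta/(2+\vartheta)$. In Case 2 we then have $\fm(S_L)\ll E^CL^{13/3+\vartheta}$. If $W\ge T^{\vartheta'}$, the maximum in \eqref{box} is
\[
\ll E^CT^{\frac43}(T/W)^{2+\vartheta}\le E^CT^{\frac{10}3}.
\]
Hence $\fm(\mathcal B)\ll E^CT^{13/3}W$.

Consider the set where $T/2<|\chi|\le T$ and $\min(|t|,|k|)\le W$. If $W\le T/4$, it is covered by $O(E^2)$ such rectangles, so its measure is $O(E^CT^{13/3}W)$. If $W>T/4$, the same bound follows from (b). Summing over dyadic values of $T$ gives (d) for $\vartheta'$. Since $\vartheta'\le\vartheta/2$, finitely many repetitions give (d) for any $\vartheta>0$.
\end{proof}

\section{Geometric side of the trace formula}\label{geometricside}

\begin{theorem}{\bf(Geometric side)}\label{geometric}
Put $Z_\ell(w)=dC_0^2\,\gamma(w+\frac53,\ell)\,D_\ell\big(\frac{w+1}2\big)$. Then for every $c>1$,
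\[
\mathcal W(\Phi_H)=\frac1{2\pi i}\int_{(c)}H(w)Z_\ell(w)\,dw .
\]
\end{theorem}

\begin{proof}
The function $u=u_{\phi_H}$ has compact support in $\CC\times\CC$, so the constant terms in Proposition \ref{boundary} do not contribute. The Fourier coefficient of $\theta_d$ at $d\nu$ is $d\tau(\nu)$. Hence
\[
\mathcal W(\Phi_H)=dC_0^2\sum_\nu b(\nu)\,(dQ_\nu)^{\frac13}\iint u(x_1,x_2)\,e\big(d\nu x_1-(1+d\nu)x_2\big)\,dx_1dx_2 .
\]
Put $x_1=x_0+h$ and $x_2=x_0-h$. The exponential becomes $e(-x_0+m_\nu h)$, and the double integral becomes
\[
2^{\frac23}\int_\CC|h|^{\frac53}F_H(h)e(m_\nu h)\,d^\times h .
\]
Now apply \eqref{tate}, use $4dQ_\nu=|m_\nu^2-1|$, and sum over $\nu$.
\end{proof}

\section{Relating the trace formula to $L_d(s)$}\label{relating}

\begin{proof}[Proof of Theorem \ref{main}]
There are five steps. Throughout, $w=2s-1$.

\step{1}{A formula for $Z_\ell(w)$.}
Parts (a) and (b) of Theorem \ref{bounds} give $\int_{|\chi_\pi|\le T}|a_\pi|\,d\pi\ll T^{14/3}$. Fix an integer $N\ge10$. On the line $\Re(w')=-N-\frac12$, the bound \eqref{stirling} gives $M_{\chi_\pi}(w')\ll(1+|\chi_\pi|)^{-N/2}$, uniformly in $\Im(w')$. Here we regard $|\chi_\pi|$ as $0$ when $\pi$ is exceptional.

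The poles of $M_{\chi_\pi}$ are at
\begin{equation}\label{poles}
w'=r_\pi-|\ell-k_\pi|-4n,\qquad w'=-r_\pi-|\ell+k_\pi|-4n\qquad(n=0,1,2,\dots).
\end{equation}
Some of them lie to the right of our line only if $|k_\pi|\le N+|\ell|$. If $|t_\pi|\ge1$, those poles are simple, and their residues are $O(1/|t_\pi|)$ by \eqref{stirling}. For the other $\pi$ they lie inside a fixed rectangle, on whose boundary $M_{\chi_\pi}$ is bounded. Put
\[
\Pi_\pi(w)=\sum_{\Re(w')>-N-\frac12}\operatorname*{Res}_{w'}\frac{H(w')M_{\chi_\pi}(w')}{w-w'} .
\]

Let $1<c<\Re(w)<c'$. Apply Theorems \ref{spectral} and \ref{geometric} to the admissible function $H(w')X^{-w'}$, where $0<X\le1$. Moving the contour to our line shows that the inner integral in Theorem \ref{spectral} is $O(X^{-1}(1+|\chi_\pi|)^{-N/2})$. We may therefore multiply by $X^{w-1}$ and integrate over $0<X\le1$ term by term. This replaces $X^{-w'}$ by $1/(w-w')$.

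Now move the contour to the right on the geometric side, and to the left on the spectral side. The result is
\begin{multline}\label{master}
H(w)Z_\ell(w)=\int a_\pi\Pi_\pi(w)\,d\pi+\frac1{2\pi i}\int_{(c')}\frac{H(w')Z_\ell(w')}{w'-w}\,dw'\\
+\int\frac{a_\pi}{2\pi i}\int_{(-N-\frac12)}\frac{H(w')M_{\chi_\pi}(w')}{w-w'}\,dw'\,d\pi .
\end{multline}
The last two terms are holomorphic for $-N-\frac12<\Re(w)<c'$.

\step{2}{Continuation to the whole plane.}
The cuspidal part of the first term of \eqref{master} is a series of rational functions. Their poles form a discrete set. Since $H$ decays rapidly, the series converges to a meromorphic function on $\CC$.

Only finitely many Eisenstein families occur in that term. Fix one of them, and suppose first that $\Re(w)>1$. Writing $\Pi_\pi(w)$ as an integral over a rectangle shows that it is holomorphic in $r$ near $r=0$. So is $a_\pi$, by Proposition \ref{coefficients}. We may thus replace $i\RR$ by a path $\mathcal C$ that avoids $0$ along a small semicircle.

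On $\mathcal C$ the poles \eqref{poles} are simple. The contribution of the family is therefore a finite sum of integrals
\[
\int_{\mathcal C}\frac{h(r)}{w+n\pm r}\,dr\qquad(n\ge0).
\]
Each $h$ is meromorphic on $\CC$ by Proposition \ref{coefficients}, and is regular and integrable on $\mathcal C$. Such an integral is holomorphic as long as $\mp(w+n)\notin\mathcal C$. It continues across that curve on adding a constant multiple of $h(\mp(w+n))$, and so it extends meromorphically to $\CC$.

Since $N$ is arbitrary, every $Z_\ell$ is meromorphic on $\CC$, and hence so is every $D_\ell$. Proposition \ref{taylor} gives part (a).

\step{3}{The poles with $\Re(s)>\frac12$.}
From now on let $\ell=0$ and $N=10$. By \eqref{poles}, the tempered spectrum contributes to \eqref{master} a function that is holomorphic for $\Re(w)>0$. In this half-plane an exceptional $\pi$ contributes at most a simple pole, at $w=r_\pi$. We can choose $H$ to be nonzero at any given point, so these are the only possible poles of $Z_0$ there.

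The only zero of $\gamma(w+\frac53,0)$ with $0<\Re(w)\le1$ is a simple zero at $w=\frac13$, and $r_\pi<\frac13$. Thus the poles of $D_0(s)$ in $\Re(s)>\frac12$ are simple and lie in $\{\frac23\}\cup\mathcal P_d$. Proposition \ref{taylor} gives part (b).

\step{4}{The pointwise bound.}
Let $\eps\le\Re(w)\le1+\eps$ and $|\Im(w)|=T\ge10$. Fix an admissible $H_0$ with $H_0(0)=1$. In \eqref{master} take $H(w')=H_0(w'-w)$ and $c'=1+2\eps$. By \eqref{stirling}, the second term is $O(T^{5/3+2\eps})$. The third term is $O(1)$. The exceptional $\pi$, and those with $|t_\pi|<1$, contribute $O(1)$ to the first term.

For $n\ge1$ let $\fm_n$ be the $\fm$-measure of the set where $n\le|t|<n+1$ and $|k|\le10$. By Theorem \ref{bounds}(a) and Cauchy's inequality, the integral of $|a_\pi|/|t_\pi|$ over this set is $O(\fm_n^{1/2})$. Therefore
\[
Z_0(w)\ll T^{\frac53+2\eps}+\sum_{n\ge1}\frac{\fm_n^{1/2}}{(1+|n-T|)^A}.
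\]
Parts (c) and (d) of Theorem \ref{bounds} give
\[
\fm_n\ll n^{4+\eps},\qquad\sum_{n\le T}\fm_n\ll T^{\frac{13}3+\eps}.
\]
Also $|\gamma(w+\frac53,0)|\gg T^{2/3}$. Apply Proposition \ref{taylor} with one term, and rename $\eps$. For $\frac12+\eps\le\sigma\le2$ we obtain
\begin{equation}\label{edge}
L_d(\sigma+it)\ll|t|^{\frac43+\eps}\quad(|t|\ge1),\qquad\int_{1\le|t|\le T}|L_d(\sigma+it)|^2dt\ll T^{3+\eps}.
\end{equation}
The function $L_d$ is bounded on $\Re(s)=1+\eps$, and has finitely many poles in $\Re(s)>\frac12$. The Phragm\'en--Lindel\"of principle now gives part (c).

\step{5}{The mean square.}
Choose $\sigma_1\notin\{\frac23\}\cup\mathcal P_d$ with $\frac12<\sigma_1<\min(\sigma,\frac12+\eps)$, and put $X=T^3$. For $s=\sigma+it$ with $T\le t\le2T$,
\[
L_d(s)=\sum_\nu\frac{b(\nu)}{Q_\nu^s}e^{-Q_\nu/X}-\frac1{2\pi i}\int_{(\sigma_1-\sigma)}L_d(s+u)\Gamma(u)X^u\,du+O(1).
\]
The error term accounts for the poles of $L_d$. By \eqref{edge}, the integral contributes $O(X^{2\sigma_1-2\sigma}T^{3+\eps})=O(T^{6(1-\sigma)+7\eps})$ to the mean square.

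We have $4dQ_\nu=|m_\nu|^2+O(1)$, and $27|m_\nu|^2$ is the norm of an element of $\OO$. So only $O(Q^\eps)$ of the $Q_\nu$ lie in an interval $[Q,Q+1]$ with $Q\ge1$. For any summable coefficients $\alpha_\nu$, the Fej\'er kernel then gives
\[
\int_T^{2T}\Big|\sum_\nu\alpha_\nu Q_\nu^{-it}\Big|^2dt\ll T\sum_{|\log(Q_\nu/Q_{\nu'})|\le1/T}|\alpha_\nu\alpha_{\nu'}|\ll\sum_\nu(T+Q_\nu)Q_\nu^\eps|\alpha_\nu|^2 .
\]
By \eqref{secondmoment}, the sum over $\nu$ contributes $O(X^{2\eps}(T+X^{2-2\sigma}))$. This proves part (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{riesz}]
The sum equals $\frac1{2\pi i}\int_{(2)}L_d(s)X^s\frac{ds}{s(s+1)}$. By Theorem \ref{main}(c), we may move the contour to a line $\Re(s)=\sigma_1$ slightly to the right of $\frac12$. The new integral converges absolutely by Theorem \ref{main}(d), so it is $O(X^{\sigma_1})$. The pole at $\frac23$ gives the main term, and the points of $\mathcal P_d$ contribute $O(X^{39/64})$.
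\end{proof}

\section{The residue at $s=\frac23$}\label{residuesection}

For a cusp $\fa=a/c\in K$ in lowest terms, the height of $z=x+jy$ at $\fa$ is
\[
y_\fa(z)=\frac y{|c|^2(|x-\fa|^2+y^2)}.
\]
Write the constant term of $\theta$ at $\fa$ as $\sigma_\theta\,\kappa(\fa)\,y_\fa^{2/3}$.

\begin{lemma}{\bf(Constant terms of $\theta$)}\label{constant}
If $a\equiv1$ and $c\equiv0\pmod3$, then $\kappa(a/c)=\cub ca$. If $c\equiv1\pmod3$ and $a\in\ZZ+3\OO$, then $\kappa(a/c)=\cub ac$. If $\fa$ has neither form, then $\kappa(\fa)=0$.
\end{lemma}

\begin{proof}
For $g\in\Gamma_2$ we have $\kappa(g\fa)=\kappa(g)\kappa(\fa)$, and $\kappa(\infty)=1$. This gives the first formula. The second reduces to the first by a translation in $\ZZ$ followed by $\fa\mapsto-1/\fa$.

Every other cusp is $\Gamma_2$-equivalent to $\pm\omega$. The cusp $\pm\omega$ is fixed by a unipotent element of $\Gamma(3)$ with first column $(1-3\omega,\mp3)$. By \eqref{supp}, Kubota's character is nontrivial on this element, so the constant term vanishes.
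\end{proof}

\begin{proof}[Proof of Theorem \ref{residue}]
We use three steps.

\step{1}{The residue as a singular series.}
Let $\Phi=\theta_d\overline\theta$. At a cusp $\fa$, the function $\Phi$ equals $\Lambda_\fa y_\fa^{4/3}$ up to a rapidly decreasing error. For $\fa=a/c$ we have $y_{d\fa}(dz)=d^{-1}|(c,d)|^2y_\fa(z)$, and so
\[
\Lambda_\fa=\sigma_\theta^2\,d^{-\frac23}|(c,d)|^{\frac43}\,\kappa(d\fa)\overline{\kappa(\fa)} .
\]
Let $\mathcal E$ be the value at $s=\frac23$ of the continued Eisenstein series $\sum_\fa\Lambda_\fa y_\fa^{2s}$, where the sum is over all cusps. For a function $\Psi$ on $\Gamma\backslash\mathfrak h^3$, let $\Psi^*(y)$ be the mean value of $\Psi(x+jy)e(x)$ over $x$. The area of $\CC/3\OO$ is $\sigma_\theta$, so \eqref{bessel} gives
\[
\mathcal E^*(y)=\sigma_\theta d^{-\frac23}\mathfrak S(\tfrac23)\frac{(2\pi)^{\frac43}}{\Gamma(\frac43)}\,yK_{\frac13}(4\pi y)=3\pi\sigma_\theta d^{-\frac23}\mathfrak S(\tfrac23)\,y^{\frac23}+O(y^{\frac43})
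\]
as $y\to0$. Here $\mathfrak S(s)$ is the continuation of
\[
\mathfrak S(s)=\sum_{\fa=a/c\,\in\,K/3\OO}\kappa(d\fa)\overline{\kappa(\fa)}\,e(\fa)\,|(c,d)|^{\frac43}|c|^{-4s}.
\]

The function $\Phi-\mathcal E$, and its images under all powers of the Laplacian, are $O(y_\fa^{2/3})$ at each cusp. They are therefore square integrable, and the spectral coefficients of $\Phi-\mathcal E$ decay rapidly in mean square. For $y\le1$ we have $K_{it}(4\pi y)/\Gamma(1+it)\ll y^{-\eps}(1+|t|)^{O(1)}$. By \eqref{bessel} and Theorem \ref{bounds}(a), the tempered spectrum thus contributes $O(y^{1-\eps})$ to $(\Phi-\mathcal E)^*(y)$. Consequently
\begin{equation}\label{asymptotic}
\Phi^*(y)=3\pi\sigma_\theta d^{-\frac23}\mathfrak S(\tfrac23)\,y^{\frac23}+\sum_u\langle\Phi,u\rangle u^*(y)+O(y^{1-\eps}).
\end{equation}
Here $u$ runs over an orthonormal basis of exceptional Maass cusp forms. Each $u^*(y)$ is a multiple of $yK_r(4\pi y)$ with $0<r\le\frac7{32}$.

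On the other hand, multiplying the two Fourier expansions gives
\[
\Phi^*(y)=d\,y^2\sum_\nu b(\nu)K_{\frac13}(4\pi|d\nu|y)K_{\frac13}(4\pi|1+d\nu|y)+O(y^{\frac43}e^{-y}).
\]
For $\Re(s)>\frac13$, the integral $\int_0^\infty K_{1/3}(\varrho y)K_{1/3}(y/\varrho)y^{2s-1}dy$ is smooth in $\varrho>0$. Its value at $\varrho=1$ is $2^{2s-3}\Gamma(s+\frac13)\Gamma(s)^2\Gamma(s-\frac13)/\Gamma(2s)$. Since $|d\nu|/|1+d\nu|=1+O(1/|\nu|)$, the difference
\[
\int_0^\infty\Phi^*(y)y^{2s-3}\,dy-\frac{d^{1-s}}{8(2\pi)^{2s}}\,\frac{\Gamma(s+\frac13)\Gamma(s)^2\Gamma(s-\frac13)}{\Gamma(2s)}\,L_d(s)
\]
extends holomorphically to $\Re(s)>\frac12$. Comparing residues at $s=\frac23$ by means of \eqref{asymptotic}, we find
\begin{equation}\label{singular}
\mathcal R_d=\frac{9\sqrt3\,(2\pi)^{\frac73}}{d\,\Gamma(\frac23)^2}\,\mathfrak S(\tfrac23).
\end{equation}

\step{2}{Evaluating the singular series.}
Write $d=\pm3^nd'$, where $n\le2$ and $d'\equiv1\pmod3$. The sign plays no role, because $\kappa(-\fa)=\kappa(\fa)$. Take $\fa=a/c$ in one of the two forms of Lemma \ref{constant}, and factor
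\[
c=c_0\delta c_1,\qquad c_0=\epsilon\lambda^k,\qquad\delta=(c,d'),\qquad\delta\equiv c_1\equiv1\pmod3,
\]
where $\epsilon$ is a unit. Put $\delta'=d'/\delta$. By Lemma \ref{constant} and cubic reciprocity, $\kappa(d\fa)\overline{\kappa(\fa)}$ is the product of $\overline{\cub a\delta}\cub{\delta'}{c_1}$ with the factor
\[
\begin{array}{lll}
\text{(i)}&\cub{3^n}{c_1}&\text{if }c_0=1,\\[6pt]
\text{(ii)}&\cub{c_0/3^n}{\delta'}\overline{\cub{3^n}a}&\text{if }k\ge2n+2,\\[6pt]
\text{(iii)}&\cub{3^n/c_0}{c_1}\overline{\cub{c_0}a}&\text{if }k\ge2\text{ and }3^n/c_0\in\ZZ+3\OO .
\end{array}
\]
In all other cases it vanishes.

We sum over $a$ modulo $3c$ by writing $a=a_0\delta c_1+3c_0a_1$, with $a_0$ taken modulo $3c_0$ and $a_1$ modulo $\delta c_1$. The sum over $a_1$ vanishes unless $\delta c_1$ is squarefree. In that case it equals
\[
\sum_{(a_1,\delta c_1)=1}\overline{\cub{3c_0a_1}\delta}\,e\Big(\frac{3a_1}{\delta c_1}\Big)=\overline{\cub{c_0c_1}\delta}\;\overline{g(\delta)}\,\mu_K(c_1).
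\]
Note that $\cub{\delta'}{c_1}\overline{\cub{c_1}\delta}=\cub{d'\delta}{c_1}$. This symbol also enforces the condition $(c_1,d')=1$. The resulting sums over $c_1$ converge absolutely for $\Re(s)>\frac12$, so we may put $s=\frac23$. It remains to sum over $a_0$ and $c_0$. In each case we record the coefficient of $\overline{g(\delta)}|\delta|^{-4/3}$.

\smallskip
{\bf Case (i).} There are three values of $a_0$, and $e(a_0)=1$ for each of them. The contribution is $3\mathcal L(d\delta)^{-1}$.

\smallskip
In the other cases $a_0=1+3x$, where $x$ runs modulo $c_0$. Then $e(a_0/c_0)=e(1/c_0)e(3x/c_0)$.

\smallskip
{\bf Case (ii) with $n=0$.} The sum over $x$ vanishes unless $k=2$ or $k=3$, and then it is $3^ke(1/c_0)$. With $\upsilon=\cub{\cdot}{d'\delta}$, the contribution is
\[
\mathcal L(d\delta)^{-1}\sum_{k=2,3}3^{-\frac k3}\sum_\epsilon\upsilon(\epsilon\lambda^k)\,e\Big(\frac1{\epsilon\lambda^k}\Big).
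\]
For $k=2$ the inner sum is $-\upsilon(3)(1+\upsilon(\omega)+\upsilon(\omega^2))$. For $k=3$ it is $2-\upsilon(\omega)-\upsilon(\omega^2)$. Now $\upsilon(3)=\cub3\delta$, and $\upsilon(\omega)=1$ exactly when $|d\delta|^2\equiv1\pmod9$. The contribution is thus $-3^{1/3}\cub3\delta\mathcal L(d\delta)^{-1}$ when this congruence holds, and $\mathcal L(d\delta)^{-1}$ when it fails.

\smallskip
{\bf Case (ii) with $n\ge1$.} By \eqref{supp},
\[
\overline{\cub{3^n}a}=\overline{\cub{3^n}{\delta c_1}}\,e\Big(\frac{nx}{\lambda^3}\Big).
\]
The sum over $x$ vanishes unless $3/c_0+n/\lambda^3\in\lambda^{-1}\OO$. Since $k\ge2n+2$, this forces $n=1$ and $c_0=\lambda^5$. The sum is then $3^5$, and the power of $3$ in $|(c,d)|^{4/3}|c|^{-8/3}$ is $3^{-16/3}$. The remaining symbols multiply to $\cub3\delta\cub{9d'\delta}{c_1}$. The contribution is $3^{-1/3}\cub3\delta\mathcal L(3d\delta)^{-1}$.

\smallskip
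{\bf Case (iii).} Here $k=2$ or $k=4$. By \eqref{supp}, the character $x\mapsto\cub{c_0}{1+3x}$ is nontrivial on $\lambda\OO$, whereas $e(3x/c_0)$ is trivial there. The sum over $x$ vanishes.

\smallskip
These contributions add up to $\Omega_d(\delta)$. Together with \eqref{singular}, this proves the formula for $\mathcal R_d$.

\step{3}{Non-vanishing.}
For a rational integer $m\ne0$, the Euler factors of $\mathcal L(m)$ at conjugate primes are complex conjugates, and those at inert primes are positive. Hence $\mathcal L(m)>0$.

Suppose that no prime factor of $d$ is $1$ modulo $3$. Then every $\delta$ in the sum is rational, so $\Omega_d(\delta)>0$. The substitution $a\mapsto-\bar a$ shows that $g(\delta)$ is real. Its cube $\mu_K(\delta)\delta^3$ is either $0$ or $|\delta|^3$, because $\delta$ is a product of numbers $-p$ with $p\equiv2\pmod3$. So every term is nonnegative, and the term $\delta=1$ is positive.

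In general, $|\mathcal L(m)|$ is bounded above and below by positive absolute constants. If $d$ is a prime, the term $\delta=1$ is therefore $\gg1$, while the other terms, at most three in number, are $O(d^{-1/6})$. Hence $\mathcal R_d\ne0$ for all large primes $d$.
\end{proof}

\begin{remark}\label{criterion}
The comparison in STEP 1 also applies at a point $s_0\in\mathcal P_d$. It shows that $s_0$ is a pole of $L_d(s)$ if and only if $\sum_u\langle\theta_d\overline\theta,u\rangle u^*\not\equiv0$, where $u$ runs over an orthonormal basis of cusp forms with eigenvalue $4s_0(1-s_0)$. For a given $d$, the conjecture of Goldfeld and Hinkle is thus equivalent to the vanishing of these finitely many sums.
\end{remark}

\end{document}
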